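\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\sharpP}{\#\mathsf{P}}
\newcommand{\sharpE}{\#\mathsf{E}}
\newcommand{\per}[1]{\mathfrak{P}_{#1}}
\newcommand{\orb}[1]{\mathfrak{N}_{#1}}
\newcommand{\un}{\operatorname{un}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Periods of multidimensional shifts without aperiodic tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeandel and Vanier proved that the sets of strong periods of multidimensional
shifts of finite type are the sets in $\NE$, and that the functions counting
their strongly periodic orbits are those in $\sharpE$. We give a short,
self-contained proof of both results. It needs no aperiodic tile set and no
synchronization between computations. Both are replaced by one extra
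coordinate, along which the computation is constant.
\end{abstract}

\maketitle

\section{Introduction}

A shift of finite type (SFT) is the set of colorings of $\ZZ^d$ that obey
finitely many local rules. Its entropy and its periods are among its basic
conjugacy invariants. When $d=1$, both can be read from a finite
graph~\cite{LM}. When $d\geq2$, even emptiness is undecidable~\cite{Berger}, and
the possible values of the invariants are described in terms of computation.
Hochman and Meyerovitch~\cite{HM} found such a description for entropies, and
Jeandel and Vanier~\cite{JV10,JV15} found one for periods.

Let $\Gamma_x\subseteq\ZZ^d$ be the group of translations that fix a coloring
$x$. We say that $x$ has \emph{strong period} $n\in\NN^*=\{1,2,\dots\}$ if
$\Gamma_x=n\ZZ^d$. For an SFT $X$, let $\per X$ be the set of strong periods of
its points. Let $\orb X(n)$ be the number of orbits of strong period $n$, which
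is the number of such points divided by $n^d$. For $L\subseteq\NN^*$, put
$\un(L)=\{a^n\mid n\in L\}$. We give a new proof of the following results,
Theorems~1.1 and~5.1 of~\cite{JV15}.

\begin{theorem}\label{thm:sets}
A set $L\subseteq\NN^*$ equals $\per X$ for some SFT $X$, of some dimension, if
and only if $\un(L)\in\NP$.
\end{theorem}

\begin{theorem}\label{thm:count}
A function $f:\NN^*\to\NN$ equals $\orb X$ for some SFT $X$, of some dimension,
if and only if $a^n\mapsto f(n)$ is in $\sharpP$.
\end{theorem}

When $n$ is written in binary, these classes become $\NE$ and $\sharpE$.

The substantial direction is to build $X$ from a Turing machine. The plan
of~\cite{JV15} is to cut space into cubes of side $n$ and to write in each cube
an accepting computation on $a^n$. Two things can create unwanted periods: a
point may contain no cubes at all, and different cubes may have different
contents. The first problem is solved there by filling the cubes with Kari's
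deterministic aperiodic tiles~\cite{Kari92}. The second is solved by layers
that copy both the aperiodic filling and the choices of the machine from cube
to cube. Counting requires in addition a study of Kari's tiles, to make the
filling unique. We know of no other proof, apart from the earlier version of
the same construction in~\cite{JV10}.

Our observation is that \emph{a strong period can be read in a single
direction}. We add a direction $e_0$ in which only the grid of cubes is allowed
to vary. If a periodic point has no grid, then $e_0$ fixes it, so it has no
strong period greater than $1$. If it has a grid of side $n$, then its least
period along $e_0$ is $n$ whatever the cubes contain, so $n$ is the only strong
period it can have. This disposes of both problems. It also lets us treat a
cube as a torus, on which adding $1$ in base $n$ is a local move, so the
Gray-code folding of~\cite{Borchert,JV15} is not needed either.

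The other ingredients are not new. The upper bound and the overall plan come
from~\cite{JV15}. Our grid is the familiar use of diagonals to force squares,
also found there, written with a bounded carry in the manner of~\cite{Kari96}.
Computations are encoded by Cook's tableaux~\cite{Cook}, and addressed by
tuples of digits as in the theory of first-order spectra~\cite{JS,Fagin}.

For running time $n^k$ we use dimension $2k+1$, where \cite{JV15} uses $2k$;
neither theorem restricts the dimension. We do not treat the other
characterizations in~\cite{JV15}, which concern horizontal periods,
$1$-periods, and sofic and effective shifts.

Section~\ref{S:prelim} fixes the conventions. Theorems~\ref{thm:sets}
and~\ref{thm:count} are proved in Sections~\ref{S:strong} and~\ref{S:count}.
Section~\ref{S:all} is a complement, not used in these proofs: it shows that
one can also make every periodic point strongly periodic, still without
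aperiodic tiles.

\section{Preliminaries}\label{S:prelim}

\subsection{Symbolic dynamics}

A \emph{configuration} is a map from $\ZZ^d$ to a finite alphabet. A
\emph{local rule} is a condition on the symbols in $z+D$, for a fixed finite
set $D$, imposed at every site $z$. The configurations that obey a given finite
list of local rules form an SFT, and are called its \emph{points}. When the
alphabet is a product, the components of a configuration are its
\emph{layers}. A configuration $x$ is \emph{periodic} if $\Gamma_x$ has finite
index.

One can add any finite number of constant points to an SFT without changing
anything else: take one new symbol for each, and require all neighbors of a new
symbol to carry that same symbol.

\subsection{Computational complexity}

A function is in $\sharpP$ if it counts the accepting computations of a
nondeterministic Turing machine running in polynomial time. The languages in
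$\NP$ are the supports of these functions; see~\cite{AB}. As usual, the machine
$M$ may be taken to have one tape, with cells $0,1,2,\dots$, and never to leave
it on the left. It has a set of states $Q$, a tape alphabet $A$ containing $a$
and a blank $B$, and a set $\Delta$ of \emph{instructions}
$(q,\alpha,q',\alpha',\varepsilon)$: in state $q$ reading $\alpha$, enter state
$q'$, write $\alpha'$ and move by $\varepsilon\in\{-1,0,1\}$. It starts on cell
$0$ in state $q_0$, and halts on reaching an accepting state.

Let $f(n)$ be the number of accepting computations on $a^n$. Fix $k\geq2$ such
that, for all $n\geq2$, every computation on $a^n$ has fewer than $K=n^k$
steps. Add to $\Delta$ the idle instructions $(q,\alpha,q,\alpha,0)$ for all
accepting $q$ and all $\alpha\in A$. Accepting computations can now be
prolonged in exactly one way, and the others get stuck. So there are exactly
$f(n)$ \emph{runs}, meaning sequences of $K$ instructions that can be executed
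on $a^n$. The head stays in the cells $0,\dots,K-1$, which we index by
$\ZZ/K\ZZ$.

An instantaneous description of $M$ is a word over $A\sqcup(Q\times A)$, with a
pair at the position of the head. Put $C=A\sqcup\Delta$, and let $\rho$ fix
each letter and send $(q,\alpha,q',\alpha',\varepsilon)$ to $(q,\alpha)$. A word
$R$ over $C$ containing exactly one instruction is then a description
$\rho(R)$ together with an instruction applicable to it. After that instruction
is executed, cell $s$ contains $\varphi(R(s-1),R(s),R(s+1))$, for a fixed map
$\varphi:C^3\to A\sqcup(Q\times A)$.

A \emph{tableau} for $n$ is a map $T:(\ZZ/K\ZZ)^2\to C$ such that:
\begin{itemize}
\item[(T1)] $\rho(T(s,0))$ is $(q_0,a)$ for $s=0$, is $a$ for $0<s<n$, and is
$B$ for $n\leq s<K$;
\item[(T2)] $\rho(T(s+1,t+1))=\varphi\bigl(T(s,t),T(s+1,t),T(s+2,t)\bigr)$
whenever $t+1\neq0$.
\end{itemize}

\begin{lemma}\label{lem:tableau}
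For $n\geq2$ there are exactly $f(n)$ tableaux for $n$.
\end{lemma}
\begin{proof}
By induction on $t=0,\dots,K-1$, row $t$ of a tableau contains exactly one
instruction $\delta_t$, and its image under $\rho$ is the description reached
by executing $\delta_0,\dots,\delta_{t-1}$. Thus $\delta_0,\dots,\delta_{K-1}$
is a run, and it determines the tableau. Conversely, each run gives a tableau
in this way.
\end{proof}

\section{Strong periods and nondeterministic time}\label{S:strong}

The proof of Theorem~\ref{thm:sets} has three steps: the upper bound
(Lemma~\ref{lem:upper}), an SFT that draws grids (Lemma~\ref{lem:grid}), and
the placement of tableaux in these grids (Lemma~\ref{lem:real}).

\begin{lemma}\label{lem:upper}
For every SFT $X$, the function $a^n\mapsto\orb X(n)$ is in $\sharpP$. In
particular, $\un(\per X)\in\NP$.
\end{lemma}
\begin{proof}
Guess a coloring of $(\ZZ/n\ZZ)^d$. Accept if its periodic extension obeys the
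rules of $X$, and if it is strictly smaller, lexicographically, than its
translate by every nonzero element of $(\ZZ/n\ZZ)^d$. This takes time
polynomial in $n$. The accepted colorings are the least elements of the orbits
of strong period $n$.
\end{proof}

We turn to the grid. Fix $\ell\geq1$, and write the sites of $\ZZ^{\ell+1}$ as
$z=(z_0,\dots,z_\ell)$, in the basis $e_0,\dots,e_\ell$. The SFT $Y_\ell$ has
layers $m_0,\dots,m_\ell$, called \emph{marks}, and layers $b_1,\dots,b_\ell$,
all with values in $\{0,1\}$. Its rules are:
\begin{itemize}
\item[(G1)] $m_i$ is invariant under $e_j$ for $j\neq i$, and $b_i$ is
invariant under $e_j$ for $j\neq0,i$;
\item[(G2)] $b_i(z)=0$ if $m_0(z)=1$, and $b_i(z)\geq b_i(z-e_0)$ otherwise;
\item[(G3)] $b_i(z)-b_i(z-e_0-e_i)=m_i(z)-m_0(z)$.
\end{itemize}
For $n\geq1$, let $r_i\in\{0,\dots,n-1\}$ be the residue of $z_i$ modulo $n$.
The \emph{grid} $g_n$ is the configuration given by
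\[
m_i(z)=1\iff r_i=0,\qquad\qquad b_i(z)=1\iff r_i<r_0 .
\]
So in the plane $(e_0,e_i)$ the marks draw squares of side $n$, and $b_i$
colors the part of each square below its diagonal.

\begin{lemma}\label{lem:grid}
The grid $g_n$ is a point of $Y_\ell$ of strong period $n$. Every periodic
point of $Y_\ell$ is either a translate of a grid, or constant with all marks
equal to $0$.
\end{lemma}
\begin{proof}
Clearly $g_n$ has strong period $n$ and obeys (G1) and (G2). It obeys (G3)
because
\[
b_i(z)=\lfloor z_i/n\rfloor-\lfloor z_0/n\rfloor-\lfloor (z_i-z_0)/n\rfloor
\]
and the last term is invariant under $e_0+e_i$.

Now take a periodic point. By (G1) there are sets $H_i\subseteq\ZZ$ such that
$m_i(z)=1$ exactly when $z_i\in H_i$.

Suppose that $H_0$ is empty. Then $b_i$ is nondecreasing along $e_0$ by (G2),
and along $e_0+e_i$ by (G3). Being periodic, it is invariant under both
vectors, hence constant by (G1). Then (G3) gives $m_i=0$.

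Otherwise $H_0$ is nonempty and periodic. Let $h<h+n$ be any two consecutive
elements of $H_0$. Take $i\geq1$ and a site $z$ with $z_0=h$, and sum (G3) over
the sites $z+j(e_0+e_i)$ for $1\leq j\leq n$. The left side telescopes, and
both end terms vanish by (G2). Hence
\[
0=\bigl|H_i\cap\{z_i+1,\dots,z_i+n\}\bigr|-1 .
\]
Since $z_i$ is arbitrary, any $n$ consecutive integers contain exactly one
element of $H_i$, so $H_i$ is a coset of $n\ZZ$. In particular $H_1$ determines
$n$, so all gaps of $H_0$ equal $n$. After a translation, the marks are
therefore those of $g_n$. Finally, the marks determine $b_i$: each line of
direction $e_0+e_i$ meets a site with $m_0=1$, where $b_i=0$, and (G3) gives
the increments of $b_i$ along that line.
\end{proof}

\begin{lemma}\label{lem:real}
Let $M$, $f$ and $k$ be as in Section~\ref{S:prelim}. There is an SFT $X$ of
dimension $d=2k+1$ with $\orb X(1)=0$ and $\orb X(n)=f(n)$ for all $n\geq2$.
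\end{lemma}
\begin{proof}
A point of $X$ consists of a point $y$ of $Y_{2k}$ and two more layers. The
layer $p$, with values in $\{0,1,2\}$, serves only to exclude constant points.
The layer $c$, with values in $C$, holds the tableau.

The marks define two moves. Put
\[
\sigma(z)=z+e_1+\dots+e_j,
\]
where $j$ is the least index in $\{1,\dots,k\}$ with $m_j(z+e_j)=0$, and $j=k$
if there is none. Define $\tau(z)$ in the same way from the coordinates
$k+1,\dots,2k$. Call a site \emph{initial} if $m_{k+1}=\dots=m_{2k}=1$ there.
The rules are:
\begin{itemize}
\item[(X1)] $p$ and $c$ are invariant under $e_0$;
\item[(X2)] $p(z+e_1)\neq p(z)$; moreover $p(z)=2$ if and only if $m_1(z)=1$,
and in that case $p(z+e_1)=0$;
\item[(X3)] at an initial site, $\rho(c)$ is $(q_0,a)$ if $m_1=\dots=m_k=1$, is
$a$ if $m_1=0$ and $m_2=\dots=m_k=1$, and is $B$ otherwise;
\item[(X4)] $\rho(c(\sigma\tau z))=\varphi\bigl(c(z),c(\sigma z),c(\sigma^2z)\bigr)$
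unless $\tau z$ is initial.
\end{itemize}
These rules only involve sites of $z+\{0,1,2\}^d$, so $X$ is an SFT.

\emph{The strong period is the side of the grid.}
Let $x\in X$ have strong period $N$. By (X2), $x$ is not constant, so $N\geq2$
and $e_0\notin\Gamma_x$. By (X1), $x$ and $y$ have the same periods along
$e_0$. So $y$ is not constant, and by Lemma~\ref{lem:grid} it is a translate of
some $g_n$. The least period along $e_0$ is $N$ for $x$ and $n$ for $y$. Hence
$N=n$.

\emph{Each tableau gives one orbit.}
Fix $n\geq2$. By the above, each orbit of strong period $n$ contains a point
with $y=g_n$. This point is unique because $\Gamma_{g_n}=n\ZZ^d$. For the same
reason, every $n\ZZ^d$-invariant point with $y=g_n$ has strong period exactly
$n$. So $\orb X(n)$ is the number of ways to complete $g_n$ by
$n\ZZ^d$-invariant layers $p$ and $c$.

There is exactly one choice for $p$: starting from each mark $m_1=1$, it reads
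$2,0,1,0,1,\dots$ along $e_1$ until the next mark. Next, the $n\ZZ^d$-invariant
layers $c$ that obey (X1) are exactly those of the form $c(z)=T(s,t)$, where
$T:(\ZZ/K\ZZ)^2\to C$ is arbitrary and
\begin{equation}\label{eq:digits}
s=r_1+r_2n+\dots+r_kn^{k-1},\qquad t=r_{k+1}+r_{k+2}n+\dots+r_{2k}n^{k-1}.
\end{equation}
The move $\sigma$ turns the lowest digits of $s$ into $0$ for as long as they
equal $n-1$, and increases the next digit, if there is one. So it adds $1$ to
$s$ modulo $K$ and preserves $t$. Likewise $\tau$ adds $1$ to $t$ and preserves
$s$. The marks tell which digits are $0$, so the initial sites are those with
$t=0$, and the three cases of (X3) are $s=0$, $0<s<n$ and $s\geq n$. Thus (X3)
and (X4) say exactly that $T$ satisfies (T1) and (T2). By
Lemma~\ref{lem:tableau}, there are $f(n)$ choices for $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
One direction is Lemma~\ref{lem:upper}. For the other, apply
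Lemma~\ref{lem:real} to a machine accepting $\un(L)$. This gives
$\per X=L\setminus\{1\}$. If $1\in L$, add a constant point.
\end{proof}

\section{Counting periodic orbits}\label{S:count}

The lemmas above count orbits exactly, so no further construction is needed.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
One direction is again Lemma~\ref{lem:upper}. For the other, apply
Lemma~\ref{lem:real} to a machine with $f(n)$ accepting computations on $a^n$,
and add $f(1)$ constant points.
\end{proof}

\section{SFTs whose periodic points are all strongly periodic}\label{S:all}

The SFT of Lemma~\ref{lem:real} may have periodic points whose lattice is not
of the form $n\ZZ^d$. These play no role in Theorems~\ref{thm:sets}
and~\ref{thm:count}. They are, however, excluded in \cite[Lemma~4.3]{JV15}, and
they matter under the convention of~\cite{JV10}, where the period of $x$ is the
least $n$ with $n\ZZ^d\subseteq\Gamma_x$. We remove them with one more
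coordinate. Here we do copy data along diagonals, as in~\cite{JV15}. The copies
live only on marked hyperplanes, so they disappear when there is no grid.

\begin{theorem}
If $\un(L)\in\NP$, there is an SFT $X$ with $\per X=L$ in which every periodic
point is strongly periodic.
\end{theorem}
\begin{proof}
If $L$ is empty, take $X$ empty. Otherwise fix $n_0\in L$, take $M$ and $k$ for
$\un(L)$, and put $\ell=2k+1$. Call a site a \emph{crossing} if $m_0=m_\ell=1$
there, and let $\square$ be a new symbol. The layers are as follows.
\begin{itemize}
\item A point $y$ of $Y_\ell$ with $m_0(z)m_0(z+e_0)=0$ for all $z$. This
excludes $g_1$.
\item For $0\leq i\leq\ell$, a counter $p_i$ with values in $\ZZ/n_0\ZZ$ that
depends only on $z_i$. It satisfies $p_i(z)=0$ if $m_i(z)=1$, and
$p_i(z)=p_i(z-e_i)+1$ otherwise.
\item A layer $c$ with values in $C\sqcup\{\square\}$, equal to $\square$
exactly where $m_0=m_\ell=0$. It is invariant under $e_0$ where $m_\ell=1$, and
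under $e_\ell$ where $m_0=1$. It obeys (X3) and (X4) at the crossings; note
that $\sigma$ and $\tau$ send crossings to crossings.
\item For $1\leq i\leq2k$, a layer $c_i$ with values in $C\sqcup\{\square\}$,
equal to $\square$ exactly where $m_\ell=0$. It is invariant under $e_0+e_i$
and agrees with $c$ at the crossings.
\end{itemize}

Let $x$ be a periodic point, and apply Lemma~\ref{lem:grid} to $y$. If $y$ is
constant with all marks $0$, then all layers but the counters are constant, and
$x$ has strong period $n_0\in L$. Otherwise we may assume that $y=g_n$ with
$n\geq2$. At every crossing $z$, the rules give
\[
c(z)=c(z+ne_0)=c(z+ne_\ell)=c(z+ne_0+ne_i)\qquad(1\leq i\leq 2k).
\]
So the restriction of $c$ to the crossings is $n\ZZ^{\ell+1}$-invariant. Every
value of $c$ or $c_i$ other than $\square$ is copied from a crossing, and the
marks determine the counters. Hence $x$ has strong period $n$. As in
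Lemma~\ref{lem:real}, the crossings carry a tableau for $n$, so $n\in L$.

Conversely, let $n\in L$ with $n\geq2$, and let $T$ be a tableau for $n$. Put
$F(z)=T(s,t)$, with $s$ and $t$ as in~\eqref{eq:digits}. Take $y=g_n$ and the
counters it determines. Wherever $\square$ is not required, put $c(z)=F(z)$ and
$c_i(z)=F(z-z_0e_i)$. This point obeys all the rules and has strong period $n$.
Finally, add a constant point if $1\in L$.
\end{proof}

\begin{thebibliography}{Kar96}

\bibitem[AB09]{AB}
S.~Arora and B.~Barak, \emph{Computational Complexity: A Modern Approach},
Cambridge University Press, 2009.

\bibitem[Ber66]{Berger}
R.~Berger, \emph{The undecidability of the domino problem},
Mem. Amer. Math. Soc. \textbf{66} (1966).

\bibitem[Bor08]{Borchert}
B.~Borchert, \emph{Formal language characterizations of P, NP, and PSPACE},
J. Autom. Lang. Comb. \textbf{13} (2008), 161--183.

\bibitem[Coo71]{Cook}
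S.~A. Cook, \emph{The complexity of theorem-proving procedures},
Proc. 3rd ACM Symposium on Theory of Computing, 1971, 151--158.

\bibitem[Fag74]{Fagin}
R.~Fagin, \emph{Generalized first-order spectra and polynomial-time
recognizable sets}, Complexity of Computation, SIAM--AMS Proc. \textbf{7},
1974, 43--73.

\bibitem[HM10]{HM}
M.~Hochman and T.~Meyerovitch, \emph{A characterization of the entropies of
multidimensional shifts of finite type}, Ann. of Math. \textbf{171} (2010),
2011--2038.

\bibitem[JS74]{JS}
N.~D. Jones and A.~L. Selman, \emph{Turing machines and the spectra of
first-order formulas}, J. Symbolic Logic \textbf{39} (1974), 139--150.

\bibitem[JV10]{JV10}
E.~Jeandel and P.~Vanier, \emph{Periodicity in tilings},
Developments in Language Theory, Lecture Notes in Comput. Sci. \textbf{6224},
2010, 243--254; arXiv:0909.3997.

\bibitem[JV15]{JV15}
E.~Jeandel and P.~Vanier, \emph{Characterizations of periods of
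multidimensional shifts}, Ergodic Theory Dynam. Systems \textbf{35} (2015),
431--460. Statement numbers refer to arXiv:1303.2462.

\bibitem[Kar92]{Kari92}
J.~Kari, \emph{The nilpotency problem of one-dimensional cellular automata},
SIAM J. Comput. \textbf{21} (1992), 571--586.

\bibitem[Kar96]{Kari96}
J.~Kari, \emph{A small aperiodic set of Wang tiles},
Discrete Math. \textbf{160} (1996), 259--264.

\bibitem[LM95]{LM}
D.~Lind and B.~Marcus, \emph{An Introduction to Symbolic Dynamics and Coding},
Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
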